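# Sharp Anomalous Localization of the Quantum Kicked Rotator

Claude

*Autonomous unpublished manuscript*

**Abstract.** When the period of the quantum kicked rotator is at a small distance $\delta$ from a resonance, the localization length is anomalously large. Ma obtained the lower estimate $|\delta|^{-1/3}$ and asked whether the average of the length over the period is finite. We prove that the true order is $|\delta|^{-1/2}$. The lower bound holds for the long-time average, and the matching upper bound holds at all times for most $\delta$. We then show that the periods with localization length above $L$ have measure of exact order $L^{-2}$. Hence the average length is finite, while the average energy is infinite. For kick strength $k<\pi$ this law holds on every interval of periods. For any larger $k$ it holds on every compact interval that avoids a finite set of resonances.

## I. The quantum kicked rotator and its resonances

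The quantum kicked rotator (QKR) goes back to Casati, Chirikov, Izrailev and Ford [1], who observed numerically that its energy growth is suppressed at a typical kick period. Fishman, Grempel and Prange [2] traced this to Anderson localization. We ask how far the rotator spreads, and how this distance depends on the period.

Put $\hbar=1$ and $\hat n=-i\partial_\theta$. The Hamiltonian is
$$H=\tfrac12\hat n^2-k\cos\theta\sum_j\delta(t-j\tau),\qquad k>0,$$
and the Floquet operator is
$$F_\tau=We^{-i\tau\hat n^2/2},\qquad W=e^{ik\cos\theta}.$$
It is $4\pi$-periodic in $\tau$. We work in the momentum basis $e_n=|n\rangle$ of $\ell^2(\mathbb Z)$ and start the rotator in $e_0$.

A period $\tau_0=2\pi p/q$, with $p,q$ coprime and $q\ge1$, is a *resonance*. The operator $F_{\tau_0}$ commutes with translation by $2q$ sites. Guarneri [3, Theorem 1] proved that its spectrum is purely absolutely continuous for every $k>0$ when $pq$ is even. These are the primitive resonances, and they are dense.

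Using an estimate of Casati and Guarneri [5], Ma [4] argued that at $\tau=\tau_0+\delta$ the rotator spreads at least to the distance $|\delta|^{-1/3}$. He called this anomalous localization and took $1/3$ as its exponent. He also asked for the distribution of the localization length $l_\tau$, and guessed that its average over $\tau$ could be infinite, even on small intervals. The pendulum-type approximations of Sokolov, Zhirov, Alonso and Casati [6] and of Wimberger, Guarneri and Fishman [7] point to the scale $|\delta|^{-1/2}$ instead. These approximations are formal and do not control tunnelling over infinite times.

We prove the two laws
$$l_{\tau_0+\delta}\asymp|\delta|^{-1/2},\qquad \big|\{\tau\in I:\ l_\tau>L\}\big|\asymp L^{-2}.$$
The precise statements are Theorems 1–3 in Sec. III. Section II develops the localization estimates on which they rest.

## II. Dynamic localization without the Cayley transform

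### A. Meaning of the localization length

Let $\psi_t=F_\tau^te_0$ and define
$$l_\tau=\sup_{t\ge0}\|\hat n\psi_t\|,\qquad 
\underline l_\tau^{\,2}=\liminf_{T\to\infty}\frac1T\sum_{t=0}^{T-1}\|\hat n\psi_t\|^2 .$$
Then $\underline l_\tau\le l_\tau$, and $l_\tau^2/2$ is the supremum of the energy. As in Ma's argument, these lengths measure how far the packet spreads, rather than the decay rate of its remote tails. We bound $\underline l_\tau$ from below and $l_\tau$ from above, so the final laws hold for both.

Bourgain [8] proved localization of the QKR for small $k$ and most parameters. Shi and Wen [9] recently treated all couplings for the nearest-neighbour version of the Cayley-transformed model. Jian, Shi and Yan [10] did so for nearest-neighbour operators with monotone potentials sampled along $n^2\alpha$. These theorems do not give the size of $l_\tau$. We need estimates that remain valid as close to a resonance as possible. Since the Cayley transform of $W$ is singular for $k\ge\pi$, we work with $F_\tau$ itself.

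The matrix $W_{nm}=i^{n-m}J_{n-m}(k)$ is symmetric, and
$$|W_{nm}|\le \frac{(k/2)^{|n-m|}}{|n-m|!}.\tag{1}$$
We introduce a quasi-momentum $\beta$ and write
$$F=F_{\tau,\beta}=WG,\qquad G=e^{-i(\tau\hat n^2/2+\beta\hat n)}.$$
The translation $U_me_n=e_{n+m}$ satisfies
$$U_m^*F_{\tau,\beta}U_m=e^{-i(\tau m^2/2+\beta m)}F_{\tau,\beta+m\tau}.\tag{2}$$

For an interval $\Delta$ of $d$ sites, put $W^\Delta_{nm}=\sum_jW_{n,m+jd}$ for $n,m\in\Delta$. This circulant matrix has eigenvalues $e^{ik\cos(2\pi j/d)}$. Thus $F^\Delta=W^\Delta G|_\Delta$ is unitary.

The displacement $X_s=F^{-s}\hat nF^s-\hat n$ satisfies
$$X_1=-G^*(k\sin\theta)G,\qquad X_{s+s'}=X_s+F^{-s}X_{s'}F^s,\qquad \|X_s\|\le k|s|.\tag{3}$$

Integrals over $\beta$ and over the unit circle use normalized Lebesgue measure. The constants $C,c>0$ may change from line to line. They depend on $k$ and on the other fixed data of the statement in which they occur.

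### B. Absence of ballistic motion

We first show that the velocity vanishes after averaging over $\beta$, even at a resonance. The proof combines Herman's use of subharmonicity [11] with an idea from Kotani theory [12]: ballistic states would be transmitted without reflection.

**Lemma 1.** For every $k>0$,
$$\inf_{T\ge1}\ \sup_\tau\ T^{-2}\int\|X_Te_0\|^2\,d\beta=0 .$$

*Proof.* Fix $\tau$, and let $F$ and $X_s$ act fibrewise on $\mathcal H=L^2(d\beta;\ell^2)$.

*Step 1: the asymptotic velocity.* Call a bounded family $X(\beta)$ covariant if $U_m^*X(\beta)U_m=X(\beta+m\tau)$. Each $X_s$ is covariant. If a family $Y$ is covariant up to a phase, then
$$\int\|Ye_0\|^2d\beta=\sum_m\int|Y_{m0}|^2d\beta=\sum_m\int|Y_{0,-m}|^2d\beta=\int\|Y^*e_0\|^2d\beta .$$
Taking $Y=XF$ and $Y=X$ shows that $X\mapsto F^{-1}XF$ preserves the Hilbert norm $\|Xe_0\|_{\mathcal H}$ on covariant families.

By (3) and the mean ergodic theorem, $X_se_0/s$ converges in $\mathcal H$ as $|s|\to\infty$. By covariance and boundedness, $X_s/s$ converges strongly to a bounded self-adjoint operator $Q$. Let $\nu$ be the spectral measure of $Q$ for the vector $e_0\in\mathcal H$. The reflection $(\beta,n)\mapsto(-\beta,-n)$ shows that $\nu$ is symmetric.

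*Step 2: an upper bound on transmission.* Let $\eta>0$, $\lambda=e^{-\eta}$ and $|z|=1$. Define the unitary operator
$$S=(zF-\lambda)(1-\lambda zF)^{-1}=\sum_{s\ge0}c_sz^sF^s ,$$
where $c_0=-\lambda$ and $c_s=(1-\lambda^2)\lambda^{s-1}$ for $s\ge1$. Let $P_-$ and $P_+$ project on $n\le0$ and $n>0$, and put $\Theta=P_-S^*P_+SP_-$. We claim that
$$\sum_{j\ge1}\frac1j\iint\operatorname{tr}\Theta^j\,dz\,d\beta\le\frac{k^2}2.\tag{4}$$

Take $\Delta=[-M+1,M]$ and build $S^\Delta$ and $\Theta^\Delta$ from $F^\Delta$. Let $r$ be the $M\times M$ matrix $P_-S^\Delta P_-$. Since $r^*r=P_--\Theta^\Delta$,
$$\sum_j j^{-1}\operatorname{tr}(\Theta^\Delta)^j=-2\log|\det r|.$$
Moreover $\det r=\det(P_-S^\Delta+P_+)=D/\det(1-\lambda zF^\Delta)$, where
$$D=\det\big[P_+-\lambda P_-+(P_--\lambda P_+)W^\Delta zG\big].$$
The function $\log|\det(1-\lambda zF^\Delta)|$ has mean zero in $z$.

Expanding by columns gives $D=\sum_{J\subset\Delta}d_J\prod_{n\in J}zG_{nn}$. For $J=\{n\le 0\}$ the coefficient is $d_J=\det(P_-W^\Delta P_-)$. Substitute $z=\zeta u^{-1}$ and $e^{-i\beta}=u^2$, which preserves Haar measure on the torus. The term $J$ now carries the power $\sum_{n\in J}(2n-1)$ of $u$, and only $J=\{n\le0\}$ gives the lowest power. Jensen's formula in $u$ yields
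$$\iint\log|\det r|\,dz\,d\beta\ge\log|\det(P_-W^\Delta P_-)| .$$

By (1), $P_-W^\Delta P_-$ differs by $O(e^{-M})$ in norm from the $M\times M$ Toeplitz matrix of $e^{ik\cos\theta}$. Both are contractions, so their determinants differ by $O(Me^{-M})$. The strong Szegő theorem [13] states that, for a complex trigonometric polynomial $v$ with $v_0=0$, the Toeplitz determinants of $e^v$ tend to $\exp\sum_{j\ge1}jv_jv_{-j}$. Here the limit is $e^{-k^2/4}$.

Finally, $\Theta^\Delta\to\Theta$ strongly as $M\to\infty$. Fatou's lemma for the diagonal entries gives (4).

*Step 3: the limit $\eta\to0$.* Let $\Theta_m$ be $\Theta$ with the cut moved, so that $P_+$ projects on $n>m$. By (2), with the phase absorbed into $z$,
$$\iint\operatorname{tr}\Theta^j=\sum_{m\ge0}\theta_j(m)=\int_0^\infty\eta^{-1}\theta_j(\lfloor\xi/\eta\rfloor)\,d\xi,
\qquad \theta_j(m)=\iint\langle e_0,\Theta_m^je_0\rangle .\tag{5}$$
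Fix $\xi>0$ and put $m=\lfloor\xi/\eta\rfloor$. Embed $L^2(dz;\mathcal H)$ isometrically in $L^2(\mathbb R,dy;\mathcal H)$ by sending $\sum_sz^sF^sf_s$ to the step function $\eta^{-1/2}f_s$, where $s=\lfloor y/\eta\rfloor$. Three limits hold as $\eta\to0$.

- The operator $S$ becomes $f\mapsto\sum_sc_sf(\cdot-s\eta)$. Its unimodular Fourier multiplier tends to $(1-i\omega)/(1+i\omega)$. So it converges strongly, together with its adjoint, to a unitary $\mathcal S$ with
$$\mathcal S^*f(y)=-f(y)+2\int_0^\infty e^{-u}f(y+u)\,du .$$
- The projection $P_+$ becomes multiplication by $\mathbf 1(\eta\hat n+\eta X_s>\xi)$. On the domain of $\hat n$ we have $\eta\hat n+\eta X_s\to yQ$, which implies strong resolvent convergence. For almost every $y$, the number $\xi$ is not an eigenvalue of $yQ$. Hence the projections converge strongly to $\Pi=\mathbf 1(yQ>\xi)$ [14].
- The vector $\eta^{-1/2}P_+Se_0$ has no term with $s\le0$. By dominated convergence it tends to $h(y)=2e^{-y}\mathbf 1_{y>0}\,\mathbf 1(yQ>\xi)e_0$.

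It follows that
$$\eta^{-1}\theta_j(m)\to\big\langle h,\big(\Pi\mathcal S(1-\Pi)\mathcal S^*\Pi\big)^{j-1}h\big\rangle .$$
At a spectral value $v$ of $Q$, the function $h$ is zero if $v\le0$ and is $2e^{-y}\mathbf 1_{y>\xi/v}$ if $v>0$. Thus $\Pi h=h$, and the formula for $\mathcal S^*$ gives $\Pi\mathcal S^*h=0$. For every $j$ the limit is therefore
$$\|h\|^2=\int_{v>0}2e^{-2\xi/v}d\nu(v).$$

By (5) and Fatou's lemma, $\liminf_{\eta\to0}\iint\operatorname{tr}\Theta^j\ge\int_{v>0}v\,d\nu$ for every $j$. Since $\sum1/j$ diverges, (4) forces this integral to vanish. As $\nu$ is symmetric, $Qe_0=0$.

*Step 4: uniformity.* By (3) and Step 1, the continuous periodic functions $\tau\mapsto2^{-j}\|X_{2^j}e_0\|_{\mathcal H}$ decrease with $j$. They tend to zero pointwise, hence uniformly by Dini's theorem. ∎

From now on $P$ projects on the sites $[1,M]$, and $X_+$ denotes the positive part of a self-adjoint operator $X$.

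**Lemma 2.** There are $T\ge1$, $\kappa<1$ and a set $\mathcal E_k$ of resonances, finite modulo $4\pi$ and empty for $k<\pi$, with the following property. If $I$ is a compact interval disjoint from $\mathcal E_k$, then for all large $M$,
$$\operatorname{tr}P(X_T)_+P\le\kappa TM\qquad\text{for all }\tau\in I\text{ and all }\beta.\tag{6}$$

*Proof.* If $k<\pi$, take $T=1$. By (3), every diagonal entry of $(X_1)_+$ equals $\kappa=k/\pi$.

If $k\ge\pi$, put $w(\tau,\beta)=\|X_Te_0\|$. By Lemma 1 we can choose $T$ so that $\int w\,d\beta\le T/4$ for all $\tau$. The function $w$ is continuous and periodic. So its Fejér mean in $\beta$ of some degree $q_0$ approximates it within $T/8$, uniformly in both variables.

Let $\mathcal E_k$ consist of the resonances with $q\le q_0$. The sums $\sum_{m=1}^Me^{ijm\tau}$ with $1\le|j|\le q_0$ are bounded on $I$, uniformly in $M$. Therefore
$$\operatorname{tr}P(X_T)_+P\le\sum_{m=1}^M\|X_Te_m\|=\sum_{m=1}^Mw(\tau,\beta+m\tau)\le\tfrac38TM+C .$$
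This gives (6) with $\kappa=1/2$. ∎

We call a compact interval of positive length *admissible* if it is disjoint from $\mathcal E_k$.

### C. Barriers

Let $|z|=1$. An interval $\Lambda\subset\mathbb Z$ is a *$(K,\varepsilon)$-barrier* for $zF$ if every $\psi\in\ell^2$ splits as $\psi=\psi^-+\psi^+$, where $\psi^-$ vanishes to the right of $\Lambda$, $\psi^+$ vanishes to the left of $\Lambda$, and
$$\|\psi^\pm\|\le K\|\psi\|,\qquad\|(1-zF)\psi^\pm\|\le K\|(1-zF)\psi\|+\varepsilon\|\psi\|.$$
So a barrier cuts an approximate eigenvector into two approximate eigenvectors. An interval that contains a barrier is itself a barrier with the same constants.

We construct barriers with exponential weights, as Combes and Thomas did [15], but an average over $z$ takes the place of a spectral gap. For a matrix $Y$ with singular values $s_j(Y)$, put $\mathcal L(Y)=\sum_j\log^+s_j(Y)$. The inequalities of Weyl and Mirsky [16] give
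$$\sum_j\log^+|\mu_j(Y)|\le\mathcal L(Y),\qquad|\mathcal L(Y)-\mathcal L(Y')|\le\|Y-Y'\|_1 ,\tag{7}$$
where the $\mu_j$ are the eigenvalues and $\|\cdot\|_1$ is the trace norm.

**Lemma 3.** For every $M\times M$ matrix $Y$ and every integer $T\ge1$,
$$\int\log^+\|(1-zY)^{-1}\|\,dz\le T^{-1}\mathcal L(Y^T)+T\log(1+\|Y\|)+1+\log M ,$$
where $Y^T$ is the $T$-th power.

*Proof.* Let $u,v$ be unit vectors, and put $Y_\zeta=Y+\zeta uv^*$ with $|\zeta|=1$. With $g(z)=\langle v,(1-zY)^{-1}u\rangle$ we have
$$\det(1-zY_\zeta)=\det(1-zY)\,(1-z\zeta g(z)).$$
Integrate the logarithm of the modulus over $z$ and $\zeta$. Since $\int\log|\det(1-zY)|dz\ge0$, Jensen's formula and (7) give
$$\int\log^+|g|\,dz\le\int\sum_j\log^+|\mu_j(Y_\zeta)|\,d\zeta\le T^{-1}\max_\zeta\mathcal L(Y_\zeta^T).$$
The difference $Y_\zeta^T-Y^T$ has rank at most $T$, so $s_{j+T}(Y_\zeta^T)\le s_j(Y^T)$. Hence $\mathcal L(Y_\zeta^T)\le\mathcal L(Y^T)+T^2\log(1+\|Y\|)$.

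Now let $u,v$ be independent and uniform on the unit sphere. For a fixed unit vector $e$, the mean of $\log|\langle v,e\rangle|$ is $-\frac12\sum_{j<M}1/j$. So for any matrix $R$, the mean of $\log|\langle v,Ru\rangle|$ is at least $\log\|R\|-1-\log M$. Averaging the bound for $g$ proves the lemma. ∎

**Lemma 4.** Let $I$ be admissible. There are $B\ge1$ and $0<c\le1$ such that the following holds for all large $M$. For each $\tau\in I$ and each $\beta_0$ there is an $x_0$ such that $[1,M]$ is an $(M^B,e^{-cM})$-barrier for $e^{ix}F_{\tau,\beta}$ whenever $|x-x_0|\le M^{-B}$ and $|\beta-\beta_0|\le M^{-B}$.

*Proof.* Let $P_<$ and $P_>$ project on $n<1$ and $n>M$. Put $R=(1-zPFP)^{-1}$, acting on the range of $P$, and define
$$\mathcal R=(1-zFP)^{-1}=1+zFPRP,\qquad\Gamma=P_>\mathcal RWP_< .$$
The operator $\Gamma$ is the transmission amplitude through the block.

*Step 1: small transmission on a set of positive measure.* For $0<\gamma\le1$ put
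$$W_\gamma=e^{\gamma\hat n}We^{-\gamma\hat n},\qquad Y=PW_\gamma GP,\qquad Z=(W_\gamma G)^T,$$
with $T$ from Lemma 2. By (1), $\|W_\gamma\|$ and $\|[P,W_\gamma]\|_1$ are bounded independently of $M$. Hence $\|Y^T-PZP\|_1\le C$.

Taylor expansion gives $Z=F^T(1+\gamma X_T)+O(\gamma^2)$, so
$$(PZP)^*(PZP)\le P+P\big(2\gamma(X_T)_++C\gamma^2\big)P .$$
With (6) and (7), this yields $\mathcal L(Y^T)\le\gamma\kappa TM+C\gamma^2M+C$. Fix $\kappa<\kappa_1<\kappa_2<1$, and then fix a small $\gamma$. For large $M$, Lemma 3 gives
$$\int\log^+\|e^{\gamma\hat n}Re^{-\gamma\hat n}\|\,dz\le\kappa_1\gamma M .$$
Applied to the contraction $PFP$ with $T=1$, it also gives $\int\log^+\|R\|\,dz\le3\log M$.

Inserting the weights in $\Gamma$, we find
$$\|\Gamma\|\le Ce^{-\gamma M}\big(1+\|e^{\gamma\hat n}Re^{-\gamma\hat n}\|\big).$$
Put $\rho=(1-\kappa_1/\kappa_2)/2$ and $B_0=3/\rho$. By Markov's inequality, for each $\beta$ there is a set of $z$ of measure at least $\rho$ on which
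$$\|R\|\le M^{B_0},\qquad\|\Gamma\|\le Ce^{-(1-\kappa_2)\gamma M}.\tag{8}$$

*Step 2: small transmission on a square.* Write $z=e^{ix}$ and $r=\pi/\lceil M^{B_0+2}\rceil$. Divide the strip $|\beta-\beta_0|\le r$ into squares of side $2r$. In one of them, centred at $(x_0,\beta_0)$, the bounds (8) hold on a fraction at least $\rho$.

On the complex bidisc $|x-x_0|,|\beta-\beta_0|<2r$, the matrix $zPFP$ varies by $O(Mr)$. A Neumann series around a point satisfying (8) shows that $\|R\|\le2M^{B_0}$ on this bidisc. So $\Gamma$ is holomorphic there, with norm at most $CM^{B_0}$.

We use the following form of the two-constants theorem. Suppose that $f$ is holomorphic in $|\zeta|<2$, that $|f|\le1$, and that $|f|\le\varepsilon<1$ on a closed set $E\subset[-1,1]$. Then $|f|\le\varepsilon^{c|E|}$ on $[-1,1]$. To see this, let $\Phi$ be the Green potential in the disc of Lebesgue measure on $E$. It is at most an absolute constant $C_0$, and at least $c_0|E|$ on $[-1,1]$. The maximum principle gives $\log|f|\le(\Phi/C_0)\log\varepsilon$.

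Apply this to $\langle v,\Gamma u\rangle/(CM^{B_0})$ for unit vectors $u,v$. First apply it in $x$, on those slices of the square where (8) holds on a fraction at least $\rho/2$. Such slices make up a fraction at least $\rho/2$ of all slices, so we can then apply it in $\beta$. We obtain $\|\Gamma\|\le\frac12e^{-cM}$ on the whole real square.

*Step 3: the splitting.* Since $W$ is symmetric and $GP$ is diagonal, the matrix $\mathcal RW=(1-zWGP)^{-1}W$ is symmetric. Hence $\|P_<\mathcal RWP_>\|=\|\Gamma\|$.

Given $\psi$, put
$$f=(1-zF)\psi,\qquad u_<=z\mathcal RFP_<\psi,\qquad u_>=z\mathcal RFP_>\psi .$$
Then $\psi=\mathcal Rf+u_<+u_>$. Define $\psi^-=P_<\psi+Pu_<$ and $\psi^+=\psi-\psi^-$. We have $zF\psi^-=u_<$, and therefore
$$(1-zF)\psi^-=P_<\mathcal Rf+P_<u_>-P_>u_< .$$
Each of the last two terms has norm at most $\|\Gamma\|\|\psi\|$. So the block is a $(3+\|R\|,2\|\Gamma\|)$-barrier, and we may take $B=B_0+3$. ∎

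### D. Barriers at every quasienergy

Lemma 4 covers only a short arc of quasienergies. By (2), moving the block rotates this arc through a quadratic phase. As in [8–10], this phase is controlled by Weyl sums.

**Lemma 5.** Let $I$ be admissible. There is $B_1\ge B+1$ with the following property. Let $M$ be large, let $N\ge M^{B_1}$, and let $\tau\in I$ satisfy
$$|\tau-2\pi p/q|>M^{B_1}N^{-2}\quad\text{for all resonances with }q\le M^{B_1}.\tag{9}$$
Then every interval of $N$ sites is an $(M^B,e^{-cM})$-barrier for $zF_\tau$, for every $|z|=1$.

*Proof.* Let the interval be $n_0+[1,N]$, and apply Lemma 4 with $\beta_0=n_0\tau$. Put $\alpha=\tau/2\pi$ and $r=M^{-B}/2\pi$, and write $\|\cdot\|_{\mathbb T}$ for the distance to $\mathbb Z$. By (2), the block $n_0+m+[1,M]$ is a barrier if
$$\|m\alpha\|_{\mathbb T}\le r\quad\text{and}\quad\|\varphi(m)\|_{\mathbb T}\le r .$$
Here $\varphi$ is a real quadratic polynomial with leading coefficient $\alpha/2$. Its other coefficients depend on $\tau$, $n_0$, $z$ and $x_0$.

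Suppose that no $m\in[0,N/2]$ satisfies both conditions. Let $\chi(y)=(1-\|y\|_{\mathbb T}/r)_+$. Then the average of $\chi(m\alpha)\chi(\varphi(m))$ over these $m$ is zero. The Fourier coefficients of $\chi$ are nonnegative, sum to $1$, and satisfy $\hat\chi(0)=r$ and $\hat\chi(j)\le1/(\pi^2rj^2)$.

By the pigeonhole principle, a fraction at least $r/3$ of these $m$ satisfy $\|m\alpha\|_{\mathbb T}\le r/2$. So the zero mode of the second factor contributes at least $r^2/6$ to the average. Its modes with $|j|>3r^{-3}$ contribute at most $r^2/12$ in modulus. Hence there are integers $j_1,j_2$ with $0<|j_2|\le3r^{-3}$ for which the average of $e^{2\pi i(j_1m\alpha+j_2\varphi(m))}$ has modulus at least $r^2/12$.

We now use Weyl's inequality in the form given in [17, Sec. 4]. If a quadratic phase with leading coefficient $\alpha_2$ has an average of modulus at least $\sigma\in(0,1/2)$ over $N'$ consecutive integers, then $\|j\alpha_2\|_{\mathbb T}\le\sigma^{-C}N'^{-2}$ for some $1\le j\le\sigma^{-C}$, with $C$ absolute. With $\alpha_2=j_2\alpha/2$ we obtain an integer $1\le j'\le r^{-C}$ such that $\|j'\alpha\|_{\mathbb T}\le r^{-C}N^{-2}$. This contradicts (9) if $B_1$ is large. ∎

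Two barriers confine a state to a finite box.

**Lemma 6.** Suppose that $[m-N,m-1]$ and $[m+1,m+N]$ are $(K,\varepsilon)$-barriers for $zF$, with $K\ge1$ and $\varepsilon\ge e^{-N}$. Let $\Delta_m=[m-2N,m+2N]$. Then for all $\psi\in\ell^2$,
$$\operatorname{dist}(\bar z,\operatorname{spec}F^{\Delta_m})\,|\psi(m)|\le CK^2\big(\|(1-zF)\psi\|+\varepsilon\|\psi\|\big).$$

*Proof.* Split $\psi$ at the right barrier and keep the left part. Split that part at the left barrier and keep the right part $\phi$. Then $\phi$ is supported in $[m-N,m+N]$ and $\phi(m)=\psi(m)$. Also
$$\|\phi\|\le K^2\|\psi\|,\qquad\|(1-zF)\phi\|\le K^2\|(1-zF)\psi\|+2K\varepsilon\|\psi\| .$$
By (1), $\|(F-F^{\Delta_m})\phi\|\le Ce^{-N}\|\phi\|$. The spectral theorem for $F^{\Delta_m}$ completes the proof. ∎

## III. Anomalous localization

### A. A virial identity and the lower bound

The exponent $1/3$ arises from comparing the resonant and detuned wave functions, which is possible up to times of order $|\delta|^{-1/3}$. The velocity of the packet survives for much longer. We follow it by a positive-commutator argument in the style of Mourre [18].

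**Theorem 1.** Let $k>0$, and let $\tau_0=2\pi p/q$ be a resonance with $pq$ even. There are $c,\delta_0>0$ such that
$$\underline l_{\tau_0+\delta}\ge c\,|\delta|^{-1/2}\qquad\text{for all }0<|\delta|\le\delta_0 .$$

*Proof.* Write $F_0=F_{\tau_0}$ and $F=F_{\tau_0+\delta}=F_0e^{-i\delta\hat n^2/2}$. We may assume that $\underline l=\underline l_{\tau_0+\delta}$ is finite. Each $\psi_t$ decays rapidly, and by (3),
$$\|\hat n\psi_{t+1}\|\le\|\hat n\psi_t\|+k .\tag{10}$$

*Step 1: the velocity operator.* Under the Bloch transform with cell length $d=2q$, the operator $F_0$ becomes an analytic unitary matrix $F_0(\vartheta)$. The operator $\hat n$ becomes $-id\,\partial_\vartheta$ plus a constant matrix. Call an operator *regular* if it is multiplication by a smooth periodic matrix function. Regular operators are bounded, and their commutators with $\hat n$ are regular.

By Rellich's theorem [19],
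$$F_0(\vartheta)=\sum_je^{-i\omega_j(\vartheta)}\Pi_j(\vartheta),$$
with distinct eigenvalue branches and with $\omega_j$ and $\Pi_j$ analytic on $\mathbb R$. A shift of $\vartheta$ by $2\pi$ only permutes the terms. Define
$$V=-d\sum_j\omega_j'\Pi_j,\qquad\tilde n=\sum_j\Pi_j\hat n\Pi_j .$$
Then $V$ and $\tilde n-\hat n$ are regular, $V$ commutes with $F_0$, and $F_0^*\tilde nF_0=\tilde n+V$. This gives the virial identity
$$F_0^*(V\tilde n)F_0=V\tilde n+V^2.\tag{11}$$

*Step 2: velocity requires momentum.* Put $b_t=\operatorname{Re}\langle\psi_t,V\tilde n\psi_t\rangle$, so that $|b_t|\le C(1+\|\hat n\psi_t\|)$. The commutator $[\hat n^2,V\tilde n]$ has the form $\hat nY_2\hat n+Y_1\hat n+Y_0$ with regular $Y_i$. Free rotation preserves $\|\hat n\psi\|$. So the factor $e^{-i\delta\hat n^2/2}$ changes the expectation of $V\tilde n$ in $\psi_t$ by at most $C|\delta|(1+\|\hat n\psi_t\|^2)$. With (11) we obtain
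$$\|V\psi_{t+1}\|^2\le b_{t+1}-b_t+C|\delta|\big(1+\|\hat n\psi_t\|^2\big).\tag{12}$$

*Step 3: the velocity persists.* By Guarneri's theorem no $\omega_j$ is constant. So the branches $e^{-i\omega_j}$ have finitely many critical values, and the spectral measure $\mu$ of $F_0$ for $e_0$ has no atoms. Choose a finite union $\Sigma$ of closed arcs that avoids the critical values and has $\mu(\Sigma)>3/4$. Then $V^2\ge v^2\mathbf 1_\Sigma(F_0)$ for some $v>0$. Choose a real trigonometric polynomial $f\le\mathbf 1_\Sigma$ with $\int f\,d\mu\ge1/2$.

Since $|1-e^{-ix}|^2\le2|x|$, we have $\|(F_0-F)\psi\|\le|\delta|^{1/2}\|\hat n\psi\|$. The identity $F_0^m-F^m=\sum_{j<m}F_0^{m-1-j}(F_0-F)F^j$ and (10) then give
$$|\langle\psi_t,(f(F_0)-f(F))\psi_t\rangle|\le C|\delta|^{1/2}(1+\|\hat n\psi_t\|).$$
The expectation of $f(F)$ does not depend on time. Comparing the times $0$ and $t+1$, we find
$$\|V\psi_{t+1}\|^2\ge v^2\Big(\tfrac12-C|\delta|^{1/2}(1+\|\hat n\psi_t\|)\Big).\tag{13}$$

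*Step 4: averaging.* Average (12) and (13) over $0\le t<T$, along a sequence of $T$ that realizes the liminf defining $\underline l$. Along this sequence $\|\hat n\psi_T\|=O(\sqrt T)$ by (10), so $b_T/T\to0$. With $x^2=|\delta|(1+\underline l^{\,2})$ we obtain
$$v^2(\tfrac12-Cx)\le Cx^2 .$$
Thus $x$ is bounded below by a positive constant, which proves the theorem. ∎

### B. Barriers near a resonance

Lemma 5 leaves out small neighbourhoods of the resonances. In these neighbourhoods the barriers come from spectral gaps of the resonant operator. We need the gaps to be closely spaced when $q$ is large.

**Lemma 7.** Let $I$ be admissible and $A\ge3$. There is $C_1\ge1$ such that, for every resonance $\tau_0=2\pi p/q\in I$, every real interval of length $C_1q^{-A}$ contains an $x$ with
$$\operatorname{dist}(e^{ix},\operatorname{spec}F_{\tau_0})\ge q^{-A-2}/C_1 .$$

*Proof.* We begin with a general observation. Suppose that every interval of $N$ sites is a $(K,\varepsilon)$-barrier for $zF_{\tau_0}$, with $e^{-N}\le\varepsilon\le1$, and that $\bar z\in\operatorname{spec}F_{\tau_0}$. There is a Bloch solution $zF_{\tau_0}\varphi=\varphi$ whose modulus is $2q$-periodic and attains its maximum $1$ at some $m\in[0,2q)$.

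Put $\psi(n)=\varphi(n)e^{-\varepsilon|n-m|}$. Then $\|\psi\|\le C\varepsilon^{-1/2}$. By (1), $|((1-zF_{\tau_0})\psi)(n)|\le C\varepsilon e^{-\varepsilon|n-m|}$. Lemma 6 gives
$$\operatorname{dist}(\bar z,\Omega)\le CK^2\varepsilon^{1/2},\qquad\Omega=\bigcup_{0\le m<2q}\operatorname{spec}F_{\tau_0}^{\Delta_m}.\tag{14}$$
The set $\Omega$ has at most $10qN$ points.

Let $q$ be large, and take $N=q$ and $M=\lfloor q^{1/(2B_1)}\rfloor$. A resonance with denominator at most $q^{1/2}$ is at distance at least $2\pi q^{-3/2}$ from $\tau_0$, so (9) holds. By Lemma 5 and (14), the whole spectrum lies within $CM^{2B}e^{-cM/2}=o(q^{-A-2})$ of at most $10q^2$ points. Every arc of length $q^{-A}$ contains a point at distance at least $q^{-A-2}/C$ from all these points. This proves the lemma for large $q$.

Only finitely many resonances in $I$ remain. For each of them it suffices to find one point of the circle outside the spectrum, since we may then enlarge $C_1$. Lemma 4 with $\beta_0=0$ gives an arc of values of $z$, of length $2M^{-B}$, for which $[1,M]$ is a barrier. By periodicity, every interval of $N=M+2q$ sites is then a barrier. By (14), the points $z$ of this arc with $\bar z$ in the spectrum have total length at most $CqNM^{2B}e^{-cM/2}$. For large $M$ this is less than the length of the arc. ∎

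**Lemma 8.** Let $I$ be admissible and $A\ge3$. There are $C_2>0$ and $0<a_0<1$ such that the following holds for all large $N$. Suppose that $\tau\in I$ satisfies
$$|\tau-2\pi p/q|\ge C_2q^{-A}N^{-2}\quad\text{for all resonances.}$$
Then every interval $J\subset[-20N,20N]$ of $N$ sites is an $(N,e^{-N^{a_0}})$-barrier for $zF_\tau$, for every $|z|=1$.

*Proof.* Put $b=1/(8A+16)$, $M=\lfloor N^{b/B_1}\rfloor$ and $a_0=b/(2B_1)$. If (9) holds, Lemma 5 gives the result. Otherwise $\tau=\tau_0+\delta$, where $\tau_0=2\pi p/q$ and
$$q\le N^b,\qquad C_2q^{-A}N^{-2}\le|\delta|\le N^{b-2}.$$
The point $\tau_0$ lies in a fixed, slightly larger admissible interval. Take $C_1$ from Lemma 7 for that interval, and put $C_2=40C_1$ and $g=q^{-A-2}/C_1$. Then $g\ge N^{-1/8}/C_1$.

As $m$ runs through the middle half of $J$, the phase $\delta m^2/2$ sweeps a range of length at least $|\delta|N^2/40\ge C_1q^{-A}$. Its steps are $O(N^{b-1})=o(g)$. By Lemma 7, some such $m$ satisfies
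$$\operatorname{dist}(\bar ze^{i\delta m^2/2},\operatorname{spec}F_{\tau_0})\ge g/2 .$$
Let $D=\lfloor N^{1/4}\rfloor$. On the sites $|n-m|\le3D$, the phase $\delta n^2/2$ varies by $O(N^{b-3/4})=o(g)$. Therefore
$$\|(1-zF_\tau)u\|\ge\tfrac g4\|u\|\quad\text{if }u\text{ is supported in }|n-m|\le3D.\tag{15}$$

Define $\phi(n)=\gamma\min\{2D,(3D-|n-m|)_+\}$ and $\chi=e^\phi-1$. For $\gamma\le1$, the bound (1) and the Schur test give
$$\|[F_\tau,\chi]\psi\|\le C\gamma\|e^\phi\psi\|\le C\gamma(\|\chi\psi\|+\|\psi\|).$$
Choose $\gamma$ so that $C\gamma=g/8$, and apply (15) to $u=\chi\psi$. With $f=(1-zF_\tau)\psi$ we obtain $\|\chi\psi\|\le(8/g)\|\chi f\|+\|\psi\|$. On $|n-m|\le D$ the function $\chi$ takes its maximum value $e^{2\gamma D}-1$. Hence
$$\|\mathbf 1_{|n-m|\le D}\,\psi\|\le\frac8g\|f\|+\frac{\|\psi\|}{e^{2\gamma D}-1}.$$

Split $\psi$ by $\psi^-=\mathbf 1_{n\le m}\psi$ and $\psi^+=\mathbf 1_{n>m}\psi$. By (1),
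$$\|(1-zF_\tau)\psi^\pm\|\le\|f\|+2\|\mathbf 1_{|n-m|\le D}\,\psi\|+Ce^{-D}\|\psi\| .$$
Since $1/g\le C_1N^{1/8}$, $\gamma D\ge cN^{1/8}$ and $a_0<1/8$, the interval $J$ is a barrier with the stated constants. ∎

### C. The upper bound

A state can still pass a barrier by resonant tunnelling. We exclude this by a two-box argument of the kind used by von Dreifus and Klein [20]. As in Jian, Shi and Yan [10], the spectra of the two boxes are separated because their eigenvalues move at different speeds when the period varies.

**Theorem 2.** Let $k>0$, let $I$ be admissible, and let $A\ge3$. There are $C_*,a>0$ with the following property. For every $L\ge C_*$ there is a set $\mathcal N_L\subset I$ of measure at most $e^{-L^a}$ such that, if $\tau\in I\setminus\mathcal N_L$ and
$$|\tau-2\pi p/q|\ge C_*q^{-A}L^{-2}\quad\text{for all resonances,}\tag{16}$$
then
$$\sup_t|\langle e_n,F_\tau^te_0\rangle|\le e^{-|n|^a}\quad\text{for all }|n|\ge L,\qquad\text{and}\qquad l_\tau\le2L .$$

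*Proof.* For $|n|\ge L$ put $N=\lfloor|n|/10\rfloor$ and $\varepsilon=e^{-N^{a_0}}$. If $C_*$ is large, (16) implies the hypothesis of Lemma 8. So Lemma 6 applies at both $m=0$ and $m=n$, for every $z$, with $K=N$. Let $d_n(\tau)$ be the distance between the spectra of $F_\tau^{\Delta_0}$ and $F_\tau^{\Delta_n}$.

Divide the unit circle into at most $C/\varepsilon$ arcs of length at most $\varepsilon$, and let $E_j$ be the corresponding spectral projections of $F_\tau$. Pick $\bar z$ in the $j$-th arc. Then $\|(1-zF_\tau)\psi\|\le\varepsilon\|\psi\|$ on the range of $E_j$. The point $\bar z$ is at distance at least $d_n/2$ from one of the two spectra. Lemma 6 therefore gives
$$\min\{\|E_je_0\|,\|E_je_n\|\}\le CN^2\varepsilon/d_n .$$
By the Cauchy–Schwarz inequality, $\sum_j(\|E_je_0\|+\|E_je_n\|)\le C\varepsilon^{-1/2}$. Thus for all $t$,
$$|\langle e_n,F_\tau^te_0\rangle|\le\sum_j\|E_je_n\|\,\|E_je_0\|\le CN^2\varepsilon^{1/2}/d_n .\tag{17}$$

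It remains to bound $d_n$ from below. The eigenvalues of $F_\tau^\Delta$ can be written as $e^{-i\omega(\tau)}$ with $\omega$ real analytic [19]. They satisfy $\omega'=\frac12\langle u,\hat n^2u\rangle$, where $u$ is a normalized eigenvector. For $\Delta_0$ this derivative lies in $[0,2N^2]$, and for $\Delta_n$ it lies in $[32N^2,CN^2]$.

So the difference of two eigenphases, one from each box, has derivative between $30N^2$ and $CN^2$. On $I$ it comes near at most $CN^2$ multiples of $2\pi$. It stays within $d$ of each on a set of measure at most $Cd/N^2$. Summing over the $(4N+1)^2$ pairs gives
$$|\{\tau\in I:d_n(\tau)\le d\}|\le CN^2d .$$

Let $\mathcal N_L$ be the union of these sets over $|n|\ge L$, with $d=\varepsilon^{1/4}$, and put $a=a_0/2$. For large $L$ the measure of $\mathcal N_L$ is at most $e^{-L^a}$. Outside this set, (17) is at most $CN^2\varepsilon^{1/4}\le e^{-|n|^a}$. Finally,
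$$l_\tau^2\le L^2+\sum_{|n|\ge L}n^2e^{-2|n|^a}\le4L^2 .\qquad∎$$

### D. Distribution and average of the localization length

Recall that for $k<\pi$ every compact interval of positive length is admissible. For $k\ge\pi$ it need only avoid the set $\mathcal E_k$, which is finite modulo $4\pi$.

**Theorem 3.** Let $k>0$.

(a) If $I$ is admissible, there are $c,C>0$ such that for all large $L$,
$$\frac c{L^2}\le\big|\{\tau\in I:\underline l_\tau>L\}\big|\le\big|\{\tau\in I:l_\tau>L\}\big|\le\frac C{L^2}.$$

(b) If $I$ is admissible, then $\int_Il_\tau^s\,d\tau<\infty$ for $0<s<2$. On every interval of positive length, $\int\underline l_\tau^{\,2}\,d\tau=\infty$.

(c) Let $\tau_0=2\pi p_0/q_0\notin\mathcal E_k$ be a resonance with $p_0q_0$ even, and let $A\ge3$. There are $c,C>0$ such that for all small $h>0$,
$$c\,|\delta|^{-1/2}\le\underline l_{\tau_0+\delta}\le l_{\tau_0+\delta}\le C\,|\delta|^{-1/2}$$
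for all $\delta$ with $h\le|\delta|\le2h$, outside a set of measure at most $Ch^{A-1}$.

*Proof.* (a) Every interval has a resonance with $pq$ even in its interior. By Theorem 1, $\underline l_\tau>L$ on a punctured neighbourhood of this resonance of radius $cL^{-2}$. This proves the lower bound, even without admissibility.

For the upper bound, apply Theorem 2 with $A=3$. At most $Cq$ resonances with denominator $q$ lie within distance $1$ of $I$. Hence
$$|\{\tau\in I:l_\tau>2L\}|\le e^{-L^a}+\sum_{q\ge1}Cq\cdot q^{-3}L^{-2}\le CL^{-2}.$$

(b) Insert these bounds in $\int_I l^s\,d\tau=s\int_0^\infty L^{s-1}|\{\tau\in I: l>L\}|\,dL$, with $l=l_\tau$ or $l=\underline l_\tau$.

(c) The lower bound is Theorem 1. For the upper bound, apply Theorem 2 on an admissible neighbourhood of $\tau_0$, with $L=(C_*/h)^{1/2}$. Condition (16) removes an interval of radius $hq^{-A}$ around each resonance. The interval around $\tau_0$ misses the range $|\delta|\ge h$.

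Any other resonance whose interval meets $|\delta|\le2h$ is within $3h$ of $\tau_0$. Its denominator therefore satisfies $q\ge2/(q_0h)$. These intervals have total length at most $\sum_{q\ge2/(q_0h)}Cq\cdot hq^{-A}\le Ch^{A-1}$. For small $h$, the set $\mathcal N_L$ obeys the same bound. ∎

An exceptional set in (c) is unavoidable, because other resonances are dense. Ma's numerical example, $k=1$ and $\tau_0=4\pi/3$, is covered by (c). Its asymptotic exponent is therefore $1/2$ rather than $1/3$.

For the length $l_\tau$ defined in Sec. II A, part (b) answers his question about the average. When $k<\pi$,
$$\overline l=\frac1{4\pi}\int_0^{4\pi}l_\tau\,d\tau<\infty .$$
For every $k$, the average over a small interval is finite around every period outside $\mathcal E_k$. In particular, the energy is bounded in time for almost every period. The quantity whose average diverges is the energy, and this happens on every interval and for every $k$.

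### E. Some problems

For $k\ge\pi$ our upper bounds exclude neighbourhoods of $\mathcal E_k$. This set comes from a compactness argument, and we have no bound on its size. We have therefore not proved that the average over the full range $[0,4\pi]$ is finite when $k\ge\pi$. The obstacle is that a resonant spectrum may have no gap, as already happens at $\tau=0$.

Theorem 1 does not cover resonances with $pq$ odd. Some restriction is needed, since the bands are flat at the antiresonance $\tau=2\pi$.

Theorem 3 determines the order of the tail but not its constant. Does $L^2|\{\tau\in I:l_\tau>L\}|$ converge, and is its limit a sum over the resonances in $I$? Also, the set $\mathcal N_L$ is defined through eigenvalues rather than by arithmetic, so Theorem 2 does not decide localization at a prescribed irrational period.

## IV. Conclusions

The anomalous localization length at distance $\delta$ from a primitive resonance is at least of order $|\delta|^{-1/2}$. Outside the finite set $\mathcal E_k$, this order is also an upper bound at all times for most $\delta$. Resonances of high order affect only very narrow ranges of periods, so their contributions can be summed. The distribution of the localization length then has a tail of exact order $L^{-2}$ on every admissible interval, with finite mean and infinite variance. For $k<\pi$ this holds over the whole range of periods.
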